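\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}

\title{Nonstandard Frobenius Sandwiches of Affine Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganong proved in 1982 that a factorization of the Frobenius morphism of the affine plane through another affine plane is given, in suitable coordinates, by raising coordinates to the $p$-th power. We settle the corresponding problem in all higher dimensions, negatively and in every characteristic $p>0$. For $n\ge3$ and $0<r<n$, we construct polynomial rings between $k[x_1^p,\ldots,x_n^p]$ and $k[x_1,\ldots,x_n]$, of index $p^r$, that do not have this standard form even after new variables are adjoined. The examples are built from the Segre--Nagata lines. We classify them up to stable isomorphism and find moduli of arbitrarily large dimension. It follows that the purely inseparable endomorphisms of $\A^n$ are not generated by automorphisms and maps of bounded polynomial degree. We also construct purely inseparable endomorphisms of $\A^n$ of arbitrarily large degree that have no nontrivial factorization through a smooth variety.
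\end{abstract}

\section{Introduction}\label{sec:introduction}

Purely inseparable maps are a basic feature of affine geometry in positive characteristic. Let $k$ be a perfect field of characteristic $p>0$, and let $B$ be a polynomial ring in $n$ variables over $k$. A factorization of the Frobenius morphism of $\A^n$ through a second affine space amounts to a polynomial subalgebra $T$ with $B^p\subseteq T\subseteq B$. We call the pair $(B,T)$ a \emph{sandwich of type $(n,r)$} if $[\Frac B:\Frac T]=p^r$. It is \emph{standard} if there are coordinates with
\[
 B=k[y_1,\ldots,y_n],\qquad T=k[y_1^p,\ldots,y_r^p,y_{r+1},\ldots,y_n].
\]
The Frobenius sandwich problem asks whether every sandwich is standard.

Over an algebraically closed field, Ganong proved that the answer is affirmative for $n=2$ \cite{Ganong}, and Daigle went on to study purely inseparable extensions of planes of higher degree \cite{Daigle}. In arbitrary dimension, the known positive results concern $p$-bases rather than coordinates. By the solution of Kunz's conjecture due to Kimura--Niitsuma, $B$ has a $p$-basis locally over $T$ \cite{KN}. Ono showed that $T=B^p[f]$ for a single polynomial $f$ when $r=n-1$ \cite{Ono}. To our knowledge, the sandwich problem itself has remained open for every $n\ge3$.

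The cases $r=0$ and $r=n$ are trivial. We show that for $n\ge3$ the answer is negative in all the others. The failure is stable, meaning that it survives taking products with standard sandwiches; see Definition~\ref{def:stable}.

\begin{theorem}\label{thm:intro-main}
Let $k$ be a perfect field of characteristic $p>0$, let $n\ge3$, and let $0<r<n$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is a sandwich of type $(n,r)$, defined over $\F_p$, that is not stably standard.
\item For every $d\ge1$, there is a family of sandwiches of type $(n,r)$, parametrized by $\A^d(k)$, in which no two members are stably isomorphic.
\end{enumerate}
See Theorem~\ref{thm:all-types}.
\end{theorem}

All of these examples come from one family of derivations in three variables. We prove that their rings of constants are polynomial rings by exhibiting coordinates. We distinguish them by the degree estimate of Lemma~\ref{lem:degree}, which holds in every coordinate system because derivations do not see $p$-th powers.

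\begin{theorem}[Classification in dimension three]\label{thm:intro-family}
For $g\in k[u]$, let $S_g$ be the kernel of the derivation
\[
 D_g=\frac{\partial}{\partial z}+\bigl(u+g(u)^p+x^{p^2}\bigr)\frac{\partial}{\partial x}
\]
of $R=k[u,x,z]$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The pair $(R,S_g)$ is a sandwich of type $(3,1)$; see Theorem~\ref{thm:polynomial}.
\item It is standard if $g'$ is constant, and it is not stably standard otherwise; see Proposition~\ref{prop:moves} and Theorem~\ref{thm:nonstandard}.
\item If $g'$ and $h'$ are nonconstant, then $(R,S_g)$ and $(R,S_h)$ are isomorphic, or equivalently stably isomorphic, exactly when $g'(u)=a^{p-1}h'(a^pu+\beta)$ for some $a\in k^\times$ and $\beta\in k$; see Theorem~\ref{thm:classification}.
\end{enumerate}
\end{theorem}

For instance, in characteristic two the kernel of $\partial_z+(u+u^6+x^4)\partial_x$ is a counterexample.

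Finally, we consider arbitrary purely inseparable endomorphisms of $\A^n$. One might hope to factor them into simple pieces, even if partial Frobenius maps do not suffice. This fails in two different ways.

\begin{theorem}[Failure of factorization]\label{thm:intro-factor}
Let $n\ge3$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every $d\ge1$, some purely inseparable endomorphism of $\A^n$ of degree $p$ is not a composite of automorphisms and purely inseparable endomorphisms with components of degree at most $d$; see Theorem~\ref{thm:unbounded}.
\item For every power $q>1$ of $p$, some purely inseparable endomorphism of $\A^n$ of degree $q^2$ has no nontrivial factorization into finite surjective maps through a smooth variety; see Theorem~\ref{thm:indecomposable}.
\end{enumerate}
\end{theorem}

\textbf{Organization.} Section~\ref{sec:construction} constructs the sandwiches $(R,S_g)$. Section~\ref{sec:classification} proves the degree estimate, classifies the family, and passes to all types $(n,r)$. Section~\ref{sec:factorization} treats factorization of purely inseparable endomorphisms.

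\section{A family of sandwiches in dimension three}\label{sec:construction}

In this section, we fix terminology and state the two questions answered in the paper. We then prove that $S_g$ is a polynomial ring and describe some isomorphisms within the family.

Throughout, $k$ is a perfect field of characteristic $p>0$, and all homomorphisms and derivations are $k$-linear. An element of a polynomial ring over $k$ is a $p$-th power exactly when all its partial derivatives vanish. An endomorphism $F$ of $\A^n=\operatorname{Spec}B$ is \emph{purely inseparable} if $B^q\subseteq F^*B$ for some power $q$ of $p$. Its \emph{degree} is $[\Frac B:\Frac F^*B]$.

\begin{definition}\label{def:stable}
An \emph{isomorphism} of sandwiches $(B,T)\to(B_1,T_1)$ is an isomorphism $B\to B_1$ carrying $T$ onto $T_1$. A \emph{stabilization} of $(B,T)$ is a sandwich
\[
 \bigl(B[s_1,\ldots,s_i,t_1,\ldots,t_j],\ T[s_1^p,\ldots,s_i^p,t_1,\ldots,t_j]\bigr),
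 \qquad i,j\ge0,
\]
where the adjoined elements are indeterminates. Two sandwiches are \emph{stably isomorphic} if they have isomorphic stabilizations. A sandwich is \emph{stably standard} if it has a standard stabilization.
\end{definition}

\noindent\textbf{Question A.} Is every sandwich standard, or at least stably standard?

\medskip

\noindent\textbf{Question B.} Is every purely inseparable endomorphism of $\A^n$ of degree greater than one a composite of purely inseparable endomorphisms of degree $p$?

\medskip

Put $R=k[u,x,z]$. For $g\in k[u]$ set
\[
 e_g=g(u)+x^p,\qquad c_g=u+e_g^p,\qquad w_g=x-c_gz.
\]
We write $e,c,w$ when $g$ is clear. Thus $D_g=\partial_z+c\,\partial_x$ and $S_g=\ker D_g$.

\begin{lemma}\label{lem:constants}
We have $S_g=k[u,x^p,z^p,w]$, and $R$ is free over $S_g$ with basis $1,z,\ldots,z^{p-1}$. If $(B,T)$ is a stabilization of $(R,S_g)$, then every derivation $\delta$ of $B$ vanishing on $T$ satisfies
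\begin{equation}\label{eq:tangent}
 \delta x=c\,\delta z.
\end{equation}
\end{lemma}

\begin{proof}
Let $S=k[u,x^p,z^p,w]$. Since $c\in k[u,x^p]$, we have $D_gc=0$ and $D_gw=0$. Hence $S\subseteq S_g$. From $x=w+cz$ and $z^p\in S$ we obtain $R=\sum_{i<p}Sz^i$.

The elements $1,z,\ldots,z^{p-1}$ are linearly independent over $S_g$. Indeed, applying $D_g^j$ to a relation $\sum_{i\le j}b_iz^i=0$ with $j<p$ gives $j!\,b_j=0$. They are therefore a basis over both $S$ and $S_g$, so $S=S_g$. Finally, \eqref{eq:tangent} follows from $\delta c=\delta w=0$.
\end{proof}

\begin{theorem}\label{thm:polynomial}
For every $g\in k[u]$, the algebra $S_g$ is a polynomial ring in three variables. Hence $(R,S_g)$ is a sandwich of type $(3,1)$.
\end{theorem}

\begin{proof}
The identities $u=c-e^p$ and $x^p=e-g(c-e^p)$ show that $k[u,x^p]=k[c,e]$. Thus
\[
 S_g=k[c,e,w,z^p],\qquad w^p=e-g(c-e^p)-c^pz^p.
\]
Let $C,E$ be indeterminates. Since $k$ is perfect, there is $\gamma\in k[E]$ with $\gamma(E)^p=g(-E^p)$. Put
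\[
 H(C,E)=g(C-E^p)-g(-E^p)\in C\,k[C,E^p].
\]
Only $p$-th powers of $E$ occur in $H$. Therefore, in any subalgebra $S\subseteq R$ containing $c$, and for $f_1,f_2\in S$,
\begin{equation}\label{eq:congruence}
 f_1\equiv f_2\pmod{cS}
 \quad\Longrightarrow\quad
 H(c,f_1)\equiv H(c,f_2)\pmod{c^pS}.
\end{equation}

Set $P=w+\gamma(e)\in S_g$. The formula for $w^p$ becomes
\[
 e=P^p+H(c,e)+c^pz^p.
\]
In particular $e\equiv P^p\pmod{cS_g}$. By \eqref{eq:congruence}, the element
\begin{equation}\label{eq:Q}
 Q=\frac{e-P^p-H(c,P^p)}{c^p}=z^p+\frac{H(c,e)-H(c,P^p)}{c^p}
\end{equation}
belongs to $S_g$.

Let $S=k[c,P,Q]\subseteq S_g$. The first expression in \eqref{eq:Q} gives $e\in S$ and $e\equiv P^p\pmod{cS}$. Applying \eqref{eq:congruence} in $S$, the second expression gives $z^p\in S$. Also $w=P-\gamma(e)\in S$. Hence $S_g=k[c,P,Q]$. These three generators are algebraically independent because $R$ is finite over $S_g$.
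\end{proof}

\begin{remark}
For $g=u^m$ with $m\ge2$ and $p\nmid m$, the curve $c=u+u^{mp}+x^{p^2}=0$ is one of the nonrectifiable lines of Segre and Nagata \cite{Segre,NagataLine}. These lines also underlie Asanuma's threefolds \cite{Asanuma}, which Gupta showed to be counterexamples to cancellation \cite{Gupta}. In that construction the line is the center of an affine modification; here its equation is a coefficient of a vector field. The formula for $Q$ follows the method of Sathaye and Russell for finding variables in rings defined by an equation that is linear in one generator \cite{Sathaye,Russell,RS}.
\end{remark}

\begin{proposition}\label{prop:moves}
Let $g,h\in k[u]$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The sandwiches $(R,S_g)$ and $(R,S_h)$ are isomorphic if, for some $a\in k^\times$ and $\beta\in k$,
\begin{equation}\label{eq:relation}
 g'(u)=a^{p-1}h'(a^pu+\beta).
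\end{equation}
\item If $g'$ is constant, then $(R,S_g)$ is standard.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:relation}, the polynomial $ag(u)-\beta^{1/p}-h(a^pu+\beta)$ has zero derivative. Write it as $\rho(u)^p$, and define an automorphism $\varphi$ of $R$ by
\[
 \varphi(u)=a^pu+\beta,\qquad
 \varphi(x)=a^{1/p}x+\rho(u),\qquad
 \varphi(z)=a^{1/p}a^{-p}z.
\]
Substitution gives, successively,
\[
 \varphi(e_h)=ae_g-\beta^{1/p},\qquad
 \varphi(c_h)=a^pc_g,\qquad
 \varphi(w_h)=a^{1/p}w_g+\rho(u).
\]
Lemma~\ref{lem:constants} now shows that $\varphi(S_h)=S_g$, which proves (i).

For (ii), we may assume by (i) that $g=\lambda u$ with $\lambda\in k$. Put $y=x-\lambda^{1/p}e$. Then $y^p=x^p-\lambda e^p=e-\lambda c$, so $e$, $x$, and $u=c-e^p$ all lie in $k[c,y]$. Thus $c,\ y-cz,\ z$ are coordinates on $R$. The derivation $D_g$ kills the first two and sends the third to $1$. Hence $S_g=k[c,y-cz,z^p]$.
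\end{proof}

\section{Degree estimates and stable classification}\label{sec:classification}

In this section, we show that Proposition~\ref{prop:moves} accounts for all stable isomorphisms within the family. We first prove the degree estimate and deduce that the examples are nonstandard. We then apply the same estimate with suitable weights to classify them, and use duality to reach every type.

Call $g\in k[u]$ \emph{admissible} if its degree $m$ satisfies $m\ge2$ and $p\nmid m$. By Proposition~\ref{prop:moves}(i), deleting the monomials of $g$ whose exponents are divisible by $p$ does not change the isomorphism class of $(R,S_g)$. We may therefore assume that $g$ is admissible whenever $g'$ is nonconstant.

A \emph{weighted degree} on a polynomial ring is obtained by assigning positive integer degrees to the variables. We put $\deg0=-\infty$.

\begin{lemma}[Degree estimate]\label{lem:degree}
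Let $L$ be a field containing $k$, and fix a weighted degree on $L[y_1,\ldots,y_n]$. Let $h$ be admissible of degree $m$, and let $U,X\in L[y_1,\ldots,y_n]$ with $\partial U/\partial y_i\ne0$ for some $i$. Put $E=h(U)+X^p$ and $C=U+E^p$. Then:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\deg E\ge\deg y_i+(m-1)\deg U>\deg U$;
\item $\deg C=p\deg E$ and $p\deg X<\deg E+\deg U$;
\item $\deg X<\deg E$ and $\deg C>\deg X+m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $U$ is nonconstant, and $h'$ has degree $m-1\ge1$. Therefore
\[
 \frac{\partial E}{\partial y_i}=h'(U)\frac{\partial U}{\partial y_i}
\]
is nonzero of degree at least $(m-1)\deg U$. This proves (i), and $\deg C=p\deg E$ follows. Since $X^p=E-h(U)$, assertion (i) also gives
\[
 p\deg X\le\max\{\deg E,\ m\deg U\}<\deg E+\deg U<2\deg E.
\]
This proves (ii) and shows that $\deg X<\deg E$. Finally, $\deg E\ge m$ by (i), so $\deg C\ge2\deg E>\deg X+m$.
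\end{proof}

\begin{remark}
Bounding cancellation in a sum of polynomials by differentiating it is the idea behind the Mason--Stothers inequality \cite{Stothers}. Here differentiation removes the term $X^p$ entirely, so no hypothesis on $X$ is needed.
\end{remark}

\begin{theorem}\label{thm:nonstandard}
Let $g$ be admissible of degree $m$, let $(B,T)$ be a stabilization of $(R,S_g)$, and let $y_1,\ldots,y_n$ be any coordinate system of $B$. If a derivation $\delta$ of $B$ vanishes on $T$ and $\delta z\ne0$, then some $\delta y_i$ has total degree greater than $m$ in these coordinates. In particular, $(B,T)$ is not standard.
\end{theorem}

\begin{proof}
Use the total degree in $y_1,\ldots,y_n$. The element $u$ is not a $p$-th power in $B$, so Lemma~\ref{lem:degree} applies with $U=u$, $X=x$, and $h=g$. Together with \eqref{eq:tangent}, it yields
\[
 \deg x+m<\deg c\le\deg\delta x\le\deg x-1+\max_i\deg\delta y_i.
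\]
This proves the first assertion.

Suppose that $T=k[y_1^p,\ldots,y_r^p,y_{r+1},\ldots,y_n]$. Then $T$ is the common kernel of $\partial/\partial y_1,\ldots,\partial/\partial y_r$. Since $z\notin T$, one of these derivations does not kill $z$. Its coefficients are constant, contradicting the first assertion.
\end{proof}

The estimate also restricts the possible isomorphisms between two members of the family. We give the variables other than $u$ and $x$ a large weight, which forces an isomorphism to preserve $k[u,x]$.

\begin{theorem}\label{thm:classification}
Suppose that $g'$ and $h'$ are nonconstant. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $(R,S_g)$ and $(R,S_h)$ are isomorphic;
\item $(R,S_g)$ and $(R,S_h)$ are stably isomorphic;
\item relation \eqref{eq:relation} holds for some $a\in k^\times$ and $\beta\in k$.
\end{enumerate}
\end{theorem}

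\begin{proof}
By Proposition~\ref{prop:moves}, it suffices to show that (ii) implies (iii). Condition (iii) is symmetric in $g$ and $h$. We may thus assume that $g$ and $h$ are admissible, of degrees $m\le m'$.

Choose an isomorphism from a stabilization of $(R,S_h)$ onto a stabilization $(B,T)$ of $(R,S_g)$. Let $U,X,Z\in B$ be the images of $u,x,z$, and put $E=h(U)+X^p$ and $C=U+E^p$. Then $U\in T$, the element $U$ is not a $p$-th power, and $Z\notin T$. By \eqref{eq:tangent}, every derivation $\delta$ of $B$ vanishing on $T$ satisfies
\begin{equation}\label{eq:transported}
 \delta X=C\,\delta Z.
\end{equation}

Write $B=k[u,x,z,s_1,\ldots,t_1,\ldots]$ as in Definition~\ref{def:stable}, and extend $D_g$ by zero on the adjoined variables. Give $u$ weight $p$, give $x$ weight $m$, and give every other variable weight $2pm$. Then $\deg e_g=pm$ and $\deg c_g=p^2m$. Set
\[
 \mu=\deg E,\qquad \nu=\deg U.
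\]
The ring $T$ is the common kernel of $D_g$ and the $\partial/\partial s_i$. Choose $\delta$ among these derivations with $\delta Z\ne0$. It raises degrees by at most $(p^2-1)m$, so \eqref{eq:transported} gives $\deg C\le\deg X+(p^2-1)m$. By Lemma~\ref{lem:degree}(ii),
\begin{equation}\label{eq:main-inequality}
 (p^2-1)\mu-\nu<p(p^2-1)m.
\end{equation}

Since $\nu<\mu$, this implies $\mu<\frac{p^2-1}{p^2-2}\,pm<2pm$. Both $U$ and $X$ have degree less than $\mu$, and hence they lie in $k[u,x]$. Now $0=D_gU=c_g\,\partial_xU$, so $U\in k[u,x^p]$. As $U$ is not a $p$-th power, $\partial_uU\ne0$. In particular $\nu=p+j$ for an integer $j\ge0$, and Lemma~\ref{lem:degree}(i) gives
\[
 \mu\ge p+(m'-1)(p+j)\ge pm'+j.
\]
Substituting this into \eqref{eq:main-inequality}, we find
\[
 p(p^2-1)(m'-m)+(p^2-2)j<p.
\]
Since $p^2-2\ge p$, it follows that $m'=m$ and $j=0$. Inequality \eqref{eq:main-inequality} now reads $(p^2-1)(\mu-pm)<p$, while $\mu\ge pm$. Thus $\nu=p$ and $\mu=pm$.

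An element of $k[u,x^p]$ of degree $p$ is linear in $u$ and independent of $x$. We may therefore write $U=a^pu+\beta$ with $a\in k^\times$ and $\beta\in k$. Next, $X^p=E-h(U)$ has degree at most $pm$, so $X=\lambda x+\rho(u)$ with $\lambda\in k$ and $\rho\in k[u]$. Here $\lambda\ne0$, because $U$ and $X$ are algebraically independent.

Applying \eqref{eq:transported} to $D_g$ gives $\lambda c_g=C\,D_gZ$. Since $\deg C=p^2m=\deg c_g$, the polynomial $C$ is a constant multiple of $c_g$. Comparing $\partial_uC=a^p$ with $\partial_uc_g=1$, we get $C=a^pc_g$. Hence $E^p=a^pe_g^p-\beta$, that is,
\[
 h(a^pu+\beta)+X^p=a\bigl(g(u)+x^p\bigr)-\beta^{1/p}.
\]
Differentiating with respect to $u$ gives \eqref{eq:relation}.
\end{proof}

Stabilizations of $(R,S_g)$ have type $(n,r)$ with $1\le r\le n-2$. To reach $r=n-1$, we use the other half of the Frobenius factorization. The \emph{dual} of a sandwich $(B,T)$ of type $(n,r)$ is the pair $(T,B^p)$. It is a sandwich of type $(n,n-r)$.

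\begin{lemma}\label{lem:dual}
Two sandwiches are stably isomorphic if and only if their duals are. A sandwich is stably standard if and only if its dual is.
\end{lemma}

\begin{proof}
An isomorphism of sandwiches restricts to an isomorphism of their duals. Conversely, let $\varphi:(T,B^p)\to(T_1,B_1^p)$ be an isomorphism. The rule $\psi(f)^p=\varphi(f^p)$ defines a $k$-algebra isomorphism $\psi:B\to B_1$. It agrees with $\varphi$ on $T$, so it is an isomorphism of sandwiches.

The dual of the stabilization $(B[s,t],T[s^p,t])$ is $(T[s^p,t],B^p[s^p,t^p])$. Thus the duals of the stabilizations are exactly the stabilizations of the dual. Since the dual of a standard sandwich is standard, both assertions follow.
\end{proof}

\begin{theorem}\label{thm:all-types}
Let $n\ge3$, $0<r<n$, and $d\ge1$. There are sandwiches $(B_\tau,T_\tau)$ of type $(n,r)$, for $\tau\in k^d$, such that none is stably standard and no two are stably isomorphic. Their generators depend polynomially on $\tau$, and $(B_0,T_0)$ is defined over $\F_p$.
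\end{theorem}

\begin{proof}
Put
\[
 g_\tau=u^{p(2d+2)+1}(u-1)^{p(d+1)}\bigl(u^{pd}+\tau_1u^{p(d-1)}+\cdots+\tau_d\bigr).
\]
Then $g_\tau$ is admissible and $g_\tau'=g_\tau/u$. Over an algebraic closure of $k$, the zero of $g_\tau'$ at $0$ has multiplicity at least $p(2d+2)$. The zero at $1$ has multiplicity between $p(d+1)$ and $p(2d+1)$, and every other zero has multiplicity at most $pd$.

If \eqref{eq:relation} holds for $g_\tau$ and $g_\sigma$, then $u\mapsto a^pu+\beta$ preserves multiplicities of zeros, and so it fixes $0$ and $1$. Hence $\beta=0$, $a=1$, and $\tau=\sigma$. By Theorems~\ref{thm:nonstandard} and~\ref{thm:classification}, the sandwiches $(R,S_{g_\tau})$ have the required properties for type $(3,1)$. For $r\le n-2$, take their stabilizations with $i=r-1$ and $j=n-r-2$. For $r=n-1$, take the duals of the examples of type $(n,1)$ and apply Lemma~\ref{lem:dual}.
\end{proof}

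Together with Ganong's theorem that every sandwich of type $(2,1)$ over an algebraically closed field is standard \cite{Ganong}, this answers Question~A completely.

\begin{corollary}\label{cor:complete}
Over an algebraically closed field of characteristic $p>0$, all sandwiches of type $(n,r)$ are standard if and only if $n\le2$ or $r\in\{0,n\}$.
\end{corollary}

\begin{remark}
Our examples do have global $p$-bases, since $R=S_g[z]$ and $S_g=R^p[u,w]$. They therefore leave open the weaker question, considered in \cite{Ono}, of the existence of $p$-bases for sandwiches. They show that a $p$-basis cannot always be chosen within a coordinate system.
\end{remark}

Since $D_g^p=0$ and $D_gz=1$, the derivation $D_g$ defines a free action of $\alpha_p$ on $\A^3$ with quotient $\A^3$. For admissible $g$, Theorem~\ref{thm:nonstandard} says that this action is not conjugate to a translation. In fact, it does not extend to any smooth group.

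\begin{proposition}\label{prop:groups}
Let $g$ be admissible, and let a smooth algebraic group $G$ act on $\A^3$. If the derivation $\delta$ of $R$ induced by an element of $\Lie G$ vanishes on $S_g$, then $\delta=0$.
\end{proposition}

\begin{proof}
We may assume that $G$ is connected. Its generic point gives an $L$-automorphism $\sigma$ of $L[u,x,z]$, where $L=k(G)$. The invariant vector field associated with the given element of $\Lie G$ is a derivation $\xi$ of $L$. Acting on coefficients, it satisfies $\xi(\sigma f)=\sigma(\delta f)$ for $f\in R$. Hence \eqref{eq:tangent} gives
\[
 \xi(\sigma x)=\sigma(c)\,\sigma(\delta z).
\]
The left side has total degree at most $\deg\sigma x$. Since $\sigma u$ is a coordinate, Lemma~\ref{lem:degree} gives $\deg\sigma c>\deg\sigma x$. Therefore $\delta z=0$, and $\delta=0$ because $R=S_g[z]$.
\end{proof}

\section{Factorization of purely inseparable endomorphisms}\label{sec:factorization}

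In this section, we prove Theorem~\ref{thm:intro-factor}. Its first part follows from the quantitative statement in Theorem~\ref{thm:nonstandard}. Its second part, which answers Question~B, uses a separate construction with a local obstruction.

\begin{theorem}\label{thm:unbounded}
Let $n\ge3$ and $d\ge1$. There is a purely inseparable endomorphism of $\A^n$ of degree $p$ that is not a composite of automorphisms and purely inseparable endomorphisms with components of degree at most $d$.
\end{theorem}

\begin{proof}
Choose an admissible $g$ of degree $m\ge nd$, and let $(B,T)$ be the stabilization of $(R,S_g)$ of type $(n,1)$. A coordinate system of $T$ defines an endomorphism $F$ of degree $p$ with $F^*B=T$.

Suppose that $F$ has a factorization as in the statement. Degrees multiply, and a purely inseparable endomorphism of degree one is an automorphism by normality. Thus all factors but one are automorphisms. Consequently, in some coordinate system of $B$, we have $T=k[G_1,\ldots,G_n]$ with $\deg G_i\le d$.

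The derivations of $\Frac B$ over $\Frac T$ form a one-dimensional space, so the Jacobian matrix of $G_1,\ldots,G_n$ has rank $n-1$. A nonzero column of its adjugate gives a nonzero derivation $\delta$ vanishing on $T$, with coefficients of degree at most $(n-1)(d-1)<m$. Since $B=T[z]$, we have $\delta z\ne0$. This contradicts Theorem~\ref{thm:nonstandard}.
\end{proof}

The next construction is modeled on Nagata's automorphism \cite{NagataAut}, which translates a variable by a multiple of an invariant polynomial. We translate by a multiple of a $q$-th root of the invariant and then take $q$-th powers.

\begin{theorem}\label{thm:indecomposable}
Let $n\ge3$, let $q>1$ be a power of $p$, and put $\Lambda=k[t,t_4,\ldots,t_n]$ and $B=\Lambda[x,y]$. Define
\[
 \Delta=tx-y^{p+1},\qquad Y=y^q+t^q\Delta,\qquad X=\frac{\Delta^q+Y^{p+1}}{t^q}.
\]
Then $T=\Lambda[X,Y]$ is a polynomial subring of $B$ containing $B^{q^2}$, and $[\Frac B:\Frac T]=q^2$. No ring strictly between $T$ and $B$ is regular.
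\end{theorem}

\begin{proof}
Since $\Delta^q=t^qx^q-y^{q(p+1)}$, we have
\[
 X=x^q+\frac{(y^q+t^q\Delta)^{p+1}-y^{q(p+1)}}{t^q}\in x^q+k[t,y^q,\Delta].
\]
Hence $T\subseteq B$ and $T[\Delta]=\Lambda[x^q,y^q,\Delta]$. Moreover $\Delta^q=t^qX-Y^{p+1}\in T$, so $B^{q^2}\subseteq T$. In particular, the $n$ generators of $T$ are algebraically independent.

Let $K=\Frac\Lambda$. In the tower
\[
 \Frac T=K(Y,\Delta^q)\subseteq K(Y,\Delta)=K(y^q,\Delta)\subseteq K(y,\Delta)=\Frac B,
\]
both steps have degree $q$. The whole extension is generated by $y$, because $\Delta=(Y-y^q)/t^q$. If an intermediate field has index $a$ in $\Frac B$, then it contains $y^a$ by pure inseparability, and it equals $(\Frac T)(y^a)$ by comparison of degrees. The strictly intermediate fields are therefore the fraction fields of the rings
\[
 \Lambda[x^a,y^a,\Delta]\quad(1<a\le q),
 \qquad
 \Lambda[X,Y,\Delta^{q/a}]\quad(1<a<q),
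\]
where $a$ runs through powers of $p$. All these rings lie between $T$ and $B$.

Each of them is a quotient of
\[
 \Lambda[\xi,\eta,\theta]\big/\bigl(\theta^a-t^b\xi+\eta^{p+1}\bigr),
\]
with $b=a$ in the first case and $b=q$ in the second. The defining polynomial is linear in $\xi$ with coprime coefficients, so this ring is a domain of dimension $n$. The quotient map is therefore an isomorphism. The only nonzero partial derivatives of the equation are $-t^b$ and $\eta^p$. Its singular locus is thus $\{t=\eta=\theta=0\}$, which is nonempty and has codimension two in the hypersurface. By Serre's criterion, each of the listed rings is normal, and none is regular.

Now let $A$ be a regular ring with $T\subseteq A\subseteq B$. It is normal and integral over $T$, so it is the integral closure of $T$ in $\Frac A$. Hence it is $T$, $B$, or one of the listed rings. The last possibility is excluded by regularity.
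\end{proof}

Both questions therefore have negative answers in every dimension $n\ge3$. A purely inseparable endomorphism of affine space need not factor into endomorphisms of degree $p$, and those of degree $p$ already have moduli of unbounded dimension.

\end{document}
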